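\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\noindent{\bf\LARGE On homotopy types of Alexandroff spaces\\[2pt] with infinite paths}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Stong's homotopy classification of finite spaces to a class of Alexandroff spaces that may contain both infinite chains and infinite fences. Let $X$ be a connected, pointed, chain-complete space in which no dominated ray contains an infinite antichain. We show that $X$ has a rigid strong deformation retract, which is a complete invariant of its pointed homotopy type. This applies in particular to every connected locally finite space. If no ray at all contains an infinite antichain, then the base point is not needed. The latter case contains Kukie{\l}a's theorem on finite-paths spaces, with no restriction on cardinality, and the classification that follows from the Li--Milner theorem.

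For locally finite spaces the base point is essential: their unpointed homotopy types cannot be classified by countable structures in a Borel way. We also answer the five questions posed by Kukie{\l}a.
\end{abstract}

\section{Introduction}

A $T_0$ Alexandroff space is the same thing as a poset, and for finite posets homotopy equivalence was completely described by Stong \cite{stong}. Removing beat points from a finite space leads to a strong deformation retract, the core, on which the identity is homotopic to no other map. It follows that the core is a complete invariant of homotopy type.

Kukie{\l}a \cite{kukiela} carried this over to bounded-paths spaces and to countable finite-paths spaces. He also observed that, by the theorem of Li and Milner \cite{limilner} (see also \cite{farley}), the classification holds for chain-complete posets without infinite antichains. None of these spaces contains an infinite fence. The same is true of the posets for which Li \cite{li} extended the order-theoretic part of the Li--Milner theory. To our recollection, finite-paths spaces were taken up again in Kukie{\l}a's doctoral thesis. We could not consult it, so we claim no priority for the case of finite-paths spaces taken alone. Recently Barmak and Galotto \cite{bg} constructed weak cores of all Alexandroff spaces, but these only preserve the weak homotopy type and are not unique.

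Infinite fences are a real obstacle. A classification of locally finite spaces was claimed by Arenas \cite{arenas} and refuted in \cite{kukiela}. It is shown there that a connected, pointed, locally finite space can be dismantled to a space without beat points. That space is not a homotopy invariant, however: the Khalimsky line has no beat points and is contractible.

In this article we overcome the obstacle by removing beat points along an arbitrary linear order, in which there need not be a first point. Our main result (Theorem \ref{main} and Corollary \ref{classification}) says that Stong's classification holds for chain-complete spaces in which no ray contains an infinite antichain. For connected pointed spaces it is enough to assume this of dominated rays, and for countable connected pointed spaces, of bounded rays. The first statement covers all the classes treated by Stong, Li--Milner and Kukie{\l}a. The second adds, among others, \emph{all connected pointed locally finite spaces}. Both come from a general criterion (Theorem \ref{general}), which holds relative to an arbitrary subspace.

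Sections \ref{sec:prelim} and \ref{sec:classes} fix the terminology and introduce the classes of spaces we need. In Section \ref{sec:dism} we define linear dismantlings and turn them into homotopies. Section \ref{sec:cores} goes in the opposite direction and contains the main theorems. In Section \ref{sec:other} we show that the pointed homotopy type of a connected locally finite space is determined by its finite balls, and that neither the base point nor the condition on rays can be dropped. Along the way we answer Questions 1--5 of the arXiv version of \cite{kukiela}. The answer is positive for Question 2 and the first part of Question 3, and negative for the others.

\section{Preliminaries}\label{sec:prelim}

All Alexandroff spaces are $T_0$ and are identified with posets, the open sets being the down-sets. Continuous maps are then the order-preserving ones. We write $x\sim y$ if $x\leq y$ or $y\leq x$. The sets of points below and above $x$ are $x\dn$ and $x\up$, and $E\dn=\bigcup_{x\in E}x\dn$. A subspace is connected iff its comparability graph is. A poset is \emph{chain-complete} if every nonempty chain has a supremum and an infimum. An \emph{ideal} is a nonempty directed down-set.

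Let $I=[0,1]$. Since $x\dn$ is the smallest neighbourhood of $x$, a function $H:X\times I\to Y$ is continuous iff every $H_t$ is order-preserving and, for all $x$ and $t$, we have $H_s(x)\leq H_t(x)$ whenever $s$ is close enough to $t$. In particular, maps $f\leq g$ are homotopic relative to the set where they agree.

A point $x$ is a \emph{beat point with target $y$} if $y$ is the least element of $x\up\sm\{x\}$ or the greatest element of $x\dn\sm\{x\}$. Equivalently, $y\neq x$, $y\sim x$, and for all $z$
\begin{equation}\label{beat}
x<z\ \Rightarrow\ y\leq z,\qquad z<x\ \Rightarrow\ z\leq y.
\end{equation}
Sending $x$ to $y$ is then a strong deformation retraction of $X$ onto $X\sm\{x\}$.

\begin{definition}
Let $A\subseteq X$. A \emph{deformation} of $(X,A)$ is a homotopy $H:X\times I\to X$ relative to $A$ with $H_0=\id_X$. It is \emph{trivial} if $H_t=\id_X$ for all $t$. The pair $(X,A)$ is \emph{rigid} if all its deformations are trivial. A \emph{homotopy core} of $(X,A)$ is a strong deformation retract $K\supseteq A$ of $X$ such that $(K,A)$ is rigid.
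\end{definition}

The cases $A=\emptyset$ and $A=\{p\}$ correspond to unpointed and pointed spaces. For finite-paths spaces, rigidity means that there are no beat points outside $A$ (see \cite{kukiela} or Lemma \ref{firstmove}), so there homotopy cores are cores in the usual sense.

The \emph{Khalimsky line} is $\mathbb Z$, where $i\sqsubseteq j$ iff either $i=j$, or $|i-j|=1$ and $j$ is even. Its subspace $L=\{0,1,2,\ldots\}$ is the \emph{half-line}.

\section{Some classes of Alexandroff spaces}\label{sec:classes}

As in \cite{kukiela}, an \emph{s-path} is a sequence of distinct points in which consecutive terms are comparable. An infinite s-path $(x_0,x_1,\ldots)$ will be called a \emph{ray}. A space is a \emph{finite-paths space} (\emph{fp-space}) if it has no ray, and a \emph{finite-chains space} if it has no infinite chain. It is \emph{locally finite} if each point is comparable with finitely many others.

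Let $d(x,y)$ be the least number of steps of an s-path from $x$ to $y$, and let $B(p,n)=\{x:d(p,x)\leq n\}$. Subsets of such balls are \emph{bounded}. Continuous maps do not increase $d$.

\begin{definition}
A ray is \emph{dominated} if for some point $v$ there are infinitely many finite s-paths from $v$ to the ray, any two of which have only $v$ in common.

A \emph{normal order} on $X$ is a second partial order $\trianglelefteq$ on $X$ such that every set $\{y:y\trianglelefteq x\}$ is a finite $\trianglelefteq$-chain, and $x\sim y$ implies $x\trianglelefteq y$ or $y\trianglelefteq x$.
\end{definition}

Neither fp-spaces nor locally finite spaces contain dominated rays. The next two lemmas are standard in infinite graph theory (cf.\ Chapter 8 of \cite{diestel}).

\begin{lemma}\label{graphs}
Every bounded ray is dominated. If $X$ is countable or has no dominated ray, then $X$ has a normal order.
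\end{lemma}
\begin{proof}
Let $R$ be a ray in $B(p,n)$. Join every $x\neq p$ in this ball to one comparable point that is closer to $p$. This gives a tree with root $p$. Among the vertices having infinitely many descendants on $R$ choose one, $v$, farthest from $p$. Infinitely many children of $v$ lie on $R$ or have a descendant on $R$, so $v$ dominates $R$.

For countable $X$, any enumeration is a normal order. If $X$ has no dominated ray, then its comparability graph contains no subdivision of an infinite complete graph. By a theorem of Halin \cite{halin}, every connected graph with this property has a normal spanning tree, that is, a rooted spanning tree in whose tree order the ends of every edge of the graph are comparable. Take such a tree order on each component.
\end{proof}

\begin{lemma}\label{separation}
Let $X$ be an fp-space and let $T$ be an infinite subset of the component of $x\in X$. Then there is a finite set $S\ni x$ such that infinitely many components of $X\sm S$ meet $T$.
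\end{lemma}
\begin{proof}
Let $x_0=x$ and let $C_0$ be its component. Suppose that $C_i\ni x_i$ is a component of $X\sm\{x_0,\ldots,x_{i-1}\}$ with $C_i\cap T$ infinite. If infinitely many components of $C_i\sm\{x_i\}$ meet $T$, put $S=\{x_0,\ldots,x_i\}$. Otherwise one of them, $C_{i+1}$, contains infinitely many points of $T$, and it contains a point $x_{i+1}\sim x_i$. The process stops because $X$ has no ray.
\end{proof}

\begin{definition}
Given $(X,A)$, the \emph{orbit} of a set $F\subseteq X$ is
\[O(F)=\{f(x): x\in F,\ f\simeq\id_X \text{ rel } A\}.\]
The pair is \emph{confined} if $O(F)$ is an fp-space for every finite $F$.
\end{definition}

Maps homotopic to the identity rel $A$ are closed under composition, so orbits are invariant under every deformation. If $X$ is an fp-space, then $(X,A)$ is confined for every $A$. It is also confined if $X$ is connected, has no bounded ray, and $A$ contains a point $p$, since in that case $O(B(p,n))=B(p,n)$.

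\section{Linear dismantlings}\label{sec:dism}

Well-ordered dismantlings are used in \cite{kukiela}, and reverse well-ordered ones appear in the theory of constructible graphs \cite{clp}. We allow all linear orders.

\begin{definition}
Let $D\subseteq X\sm A$, let $\prec$ be a strict linear order on $D$, and let $\delta:D\to X$. We also write $x\prec y$ when $x\in D$ and $y\in X\sm D$. The triple $(D,\prec,\delta)$ is a \emph{linear dismantling of $(X,A)$ to $X\sm D$} if:
\begin{enumerate}
\item every $x\in D$ is a beat point, with target $\delta(x)$, of the subspace $\{x\}\cup\{y:x\prec y\}$;
\item for every $x\in X$ the \emph{trajectory} $x,\delta(x),\delta^2(x),\ldots$ leaves $D$, and thus ends, after finitely many steps.
\end{enumerate}
One dismantling \emph{extends} another if the latter is its restriction to an initial segment of $\prec$.
\end{definition}

By condition 1, trajectories are $\prec$-increasing s-paths. Hence condition 2 is automatic in an fp-space. A linear dismantling of $X$ to $K$, followed by one of $K$, is a linear dismantling of $X$ that extends the first.

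\begin{example}
The Khalimsky line is linearly dismantled to $\{0\}$ by the order $\cdots\prec-2\prec2\prec-1\prec1$, the target of each point being its neighbour closer to $0$.
\end{example}

Call $N\subseteq D$ \emph{initial} if $y\in N$, $x\sim y$ and $x\prec y$ imply $x\in N$. Let $r_N(x)$ be the first term of the trajectory of $x$ that is not in $N$.

\begin{lemma}\label{retraction}
If $N$ is initial, then $r_N:X\to X\sm N$ is a continuous retraction.
\end{lemma}
\begin{proof}
Let $x\leq y$. We prove $r_N(x)\leq r_N(y)$ by induction on the sum of the lengths of the two trajectories. This is clear if $x=y$ or if $x,y\notin N$. Otherwise the $\prec$-smaller of the two points lies in $N$. Replace it by its target. By \eqref{beat} the inequality is preserved. The value of $r_N$ is unchanged and the trajectory gets shorter.
\end{proof}

\begin{theorem}\label{realisation}
Suppose that $X$ has a normal order and that $(X,A)$ is linearly dismantled to $K$. Then $K$ is a strong deformation retract of $X$, and the trajectory of every point $x$ lies in $O(\{x\})$.
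\end{theorem}
\begin{proof}
We first construct $\tau:D\to(0,1)$ that is strictly $\prec$-increasing on each of the finite sets $D_x=\{y\in D:y\trianglelefteq x\}$, $x\in D$. We use induction on $|D_x|$. The set $D_x\sm\{x\}$ is empty or equal to some $D_y$, so $\tau$ is already defined and strictly increasing on it, and $\tau(x)$ can be chosen in the appropriate gap. Two comparable points of $D$ lie in a common set $D_x$. Therefore, for $x,y\in D$,
\[x\sim y \text{ and } x\prec y\quad\Longrightarrow\quad\tau(x)<\tau(y).\]
It follows that for each $t\in I$ the set
\[N(t)=\{x\in D:\ \tau(x)<t,\ \text{ or }\ \tau(x)=t \text{ and } \delta(x)>x\}\]
is initial. By Lemma \ref{retraction}, $H_t=r_{N(t)}$ is order-preserving.

Let $x=x_0,\ldots,x_n$ be a trajectory. Then $0<\tau(x_0)<\cdots<\tau(x_{n-1})<1$. The function $t\mapsto H_t(x)$ takes the values $x_0,\ldots,x_n$ in turn, and its value at $\tau(x_i)$ is the larger of $x_i$ and $x_{i+1}$. So it is continuous. Finally, $H_0=\id_X$, $H_1(X)=K$, and $K$ is fixed throughout.
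\end{proof}

Unlike well-ordered dismantlings, linear ones pass to limits. Below, ``almost all'' refers to the given ultrafilter.

\begin{lemma}\label{limit}
Let $(B_j)_{j\in J}$ be subspaces of $X$, and fix an ultrafilter on $J$ such that each point of $X$ lies in almost all $B_j$. Let $(D_j,\prec_j,\delta_j)$ be a linear dismantling of $(B_j,A\cap B_j)$. Suppose that for every $x\in X$ the set of all targets $\delta_j(x)$ is finite, and that all trajectories of $x$ lie in one fp-subspace of $X$. Then $(X,A)$ has a linear dismantling with
\[D=\{x: x\in D_j\text{ for almost all }j\}.\]
\end{lemma}
\begin{proof}
For $x\in D$ and $y\in X$ put $x\prec y$ iff $x\prec_j y$ for almost all $j$. This orders $D$ linearly and places it before $X\sm D$. Let $\delta(x)$ be the value taken by $\delta_j(x)$ for almost all $j$. It exists because there are finitely many possible values.

We have $\delta(x)\sim x$ and $x\prec\delta(x)$. Each instance of \eqref{beat} with $x\prec z$ holds because it holds for almost all $j$. Every finite initial part of the trajectory of $x$ is an initial part of its trajectory in almost all $B_j$. So the whole trajectory is an s-path in an fp-space, and it is finite.
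\end{proof}

\section{Cores}\label{sec:cores}

We now extract dismantlings from homotopies. The first step sharpens Kukie{\l}a's result that an fp-space without beat points is rigid. The important addition is that the target stands still until the beat point reaches it.

\begin{lemma}\label{firstmove}
Let $K$ be an fp-space and let $G$ be a nontrivial deformation of $(K,A)$. Then there are a beat point $x\notin A$ with target $y$, and a time $t\in I$, such that $G_t(x)=y$ and $G_s(y)=y$ for all $s\leq t$.
\end{lemma}
\begin{proof}
Put $M(x)=\{t\in I: G_s(x)\neq x\text{ for some }s\leq t\}$. These sets are final segments of $I$, so they are linearly ordered by inclusion. If $M(x)\neq\emptyset$, let $t_x=\inf M(x)$. Call $x$ \emph{rising} if $M(x)=[t_x,1]$ and \emph{falling} if $M(x)=(t_x,1]$. By continuity, a rising point satisfies $G_{t_x}(x)>x$, and a falling point satisfies $G_s(x)<x$ for some $s>t_x$ arbitrarily close to $t_x$.

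Say that $z$ \emph{blocks} $x$ if $M(z)\supseteq M(x)\neq\emptyset$ and either $x$ is rising and $z>x$, or $x$ is falling and $z<x$. Consider a sequence in which each term is blocked by the next. The sets $M$ do not decrease along it, and while they stay equal the points are strictly monotone. So the sequence is an s-path. As $K$ has no ray, some $x$ with $M(x)\neq\emptyset$ is not blocked. Clearly $x\notin A$.

Suppose $x$ is rising. Put $t=t_x$ and $y=G_t(x)>x$. Every $z>x$ has $M(z)\subsetneq[t,1]$, so it is fixed during $[0,t]$, and hence $z=G_t(z)\geq y$. Thus $y$ is the least point above $x$, and it is fixed during $[0,t]$.

Suppose $x$ is falling. Every $z<x$ has $M(z)\subsetneq(t_x,1]$, so it is fixed during $[0,s_z]$ for some $s_z>t_x$. Given $z,z'<x$, choose $t\leq\min(s_z,s_{z'})$ with $G_t(x)<x$. Then $z,z'\leq G_t(x)<x$. So the nonempty set $x\dn\sm\{x\}$ is directed. It has no infinite chain, so it has a greatest element $y$. Taking $z=z'=y$ gives a time $t\leq s_y$ with $G_t(x)=y$.
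\end{proof}

\begin{proposition}\label{key}
If $(X,A)$ is confined and not rigid, then it has a linear dismantling with $D\neq\emptyset$.
\end{proposition}
\begin{proof}
Fix a nontrivial deformation $H$. Let $\mathcal B$ be the family of orbits of finite sets. Its members are $H$-invariant fp-spaces. We dismantle each of them following $H$, and then pass to a limit.

\smallskip\noindent\emph{Step 1: guided dismantlings.}
Let $B\in\mathcal B$ and consider a linear dismantling of $(B,A\cap B)$. For $x\in D$, write $r_x$ for the retraction $r_N$ with $N=\{y:y\prec x\}$. Call the dismantling \emph{guided} if $\prec$ is a well-order and for each $x\in D$ there is $t\in I$ with
\begin{equation}\label{guided}
r_xH_t(x)=\delta(x)\qquad\text{and}\qquad r_xH_s(\delta(x))=\delta(x)\ \text{ for all }s\leq t.
\end{equation}
Since $B$ is an fp-space, the union of a chain of guided dismantlings, ordered by extension, is a guided dismantling. By Zorn's lemma there is a maximal one, $(D_B,\prec_B,\delta_B)$. Let $r^B:B\to K_B=B\sm D_B$ be its retraction. The maps $r^BH_t|_{K_B}$ form a deformation of $(K_B,A\cap B)$. If it were nontrivial, Lemma \ref{firstmove} would let us append one more point to the dismantling. Hence
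\begin{equation}\label{terminal}
r^BH_t(x)=x\qquad\text{for all }x\in K_B,\ t\in I.
\end{equation}

Let $B'\subseteq B$ be $H$-invariant. We claim that $\delta_B(x)\in B'$ for all $x\in B'\cap D_B$. If this holds for all such points preceding $x$, then $r_x(B')\subseteq B'$, and so $\delta_B(x)=r_xH_t(x)\in B'$. The claim follows by transfinite induction. In particular, if $x\in B$, then $O(\{x\})\subseteq B$ and the trajectory of $x$ lies in $O(\{x\})$.

\smallskip\noindent\emph{Step 2: each point has finitely many targets.}
Fix $x\in X$ and put $B'=O(\{x\})$. Suppose that the set
\[T=\{\delta_B(x):B\in\mathcal B,\ x\in D_B\}\subseteq B'\]
is infinite. Its points are comparable with $x$. By Lemma \ref{separation} there is a finite set $S$ with $x\in S\subseteq B'$ such that infinitely many components $C$ of $B'\sm S$ meet $T$.

For each such $C$ choose $B$ with $\delta_B(x)\in C$. Let $v_C$ be the $\prec_B$-first point of $S\cap D_B$ whose target lies in $C$. Let $y_C$ be that target, let $t_C$ be a time as in \eqref{guided}, and let $r=r_{v_C}$.

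If $z\in B'\sm C$, then $r(z)\notin C$. Indeed, the trajectory from $z$ to $r(z)$ is an s-path in $B'$, so it can enter $C$ only from a point of $S$. That point would precede $v_C$ and have its target in $C$, which is impossible. Now \eqref{guided} gives
\[H_{t_C}(v_C)\in C\qquad\text{and}\qquad H_s(y_C)\in C\ \text{ for all }s\leq t_C.\]

As $S$ is finite, there are components $C\neq C'$ with $v_C=v_{C'}$, and we may assume $t_{C'}\leq t_C$. Then $H_{t_{C'}}$ sends the comparable points $v_C$ and $y_C$ into the different components $C'$ and $C$ of $B'\sm S$. This is a contradiction, so $T$ is finite.

\smallskip\noindent\emph{Step 3: the limit.}
The sets $\{B\in\mathcal B:x\in B\}$, $x\in X$, have the finite intersection property, so they belong to some ultrafilter on $\mathcal B$. Lemma \ref{limit} gives a linear dismantling of $(X,A)$. Choose $x$ and $t$ with $y=H_t(x)\neq x$. If $D$ were empty, then both $x$ and $y$ would lie in $K_B$ for some $B$. Then $r^BH_t(x)=y$, contrary to \eqref{terminal}.
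\end{proof}

We can now prove the general criterion. It assumes no chain condition on $X$ and nothing about $A$.

\begin{theorem}\label{general}
If $X$ has a normal order, for instance if $X$ is countable, then every confined pair $(X,A)$ has a homotopy core.
\end{theorem}
\begin{proof}
Consider a chain of linear dismantlings of $(X,A)$, ordered by extension. Its union satisfies condition 1 of the definition. Every finite initial part of a trajectory of $x$ in the union already occurs in some member of the chain. By Theorem \ref{realisation} it lies in the fp-space $O(\{x\})$. So the trajectory is finite, and the union is a linear dismantling.

By Zorn's lemma there is a maximal linear dismantling, say to $K$. By Theorem \ref{realisation} there is a strong deformation retraction $r:X\to K$. If $f\simeq\id_K$ rel $A$, then $fr\simeq\id_X$ rel $A$. Hence orbits in $(K,A)$ are contained in orbits in $(X,A)$, and $(K,A)$ is confined. If it were not rigid, Proposition \ref{key} would give a proper extension of our dismantling.
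\end{proof}

Next we dispose of infinite chains. The plan of retracting once upwards and once downwards comes from the Li--Milner theorem \cite{limilner,farley}, and the use of a maximal map above the identity is familiar from Pataraia's fixed point argument. We need two known facts. In a chain-complete poset every directed set has a supremum \cite{markowsky}. A poset without infinite antichains is a finite union of directed sets \cite{bonnet}.

\begin{proposition}\label{chains}
Let $X$ be chain-complete and let $A\subseteq X$ be finite. Suppose that no ray lying in a set of the form $c\up$ or $c\dn$ contains an infinite antichain. Then there are retractions $u:X\to Y$ and $u':Y\to Y'$ fixing $A$, with $u\geq\id_X$ and $u'\leq\id_Y$, such that $Y'$ is a finite-chains space.
\end{proposition}
\begin{proof}
The order-preserving maps $f\geq\id_X$ that fix $A$ are closed under composition and under pointwise suprema of chains. Let $u$ be a maximal one. For each such $f$ we have $fu\geq u$, so $fu=u$. In particular, $u$ is a retraction onto $Y=u(X)$. Likewise, if $g:Y\to Y$ is order-preserving, fixes $A$ and satisfies $g\geq\id_Y$, then $gu=u$, so $g=\id_Y$. As a retract of $X$, the space $Y$ is chain-complete. It suffices to show that $Y$ has no strictly increasing infinite sequence, because the dual argument applied to $Y$ then produces $u'$.

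Suppose it has one. Then $Y$ has an ideal without a greatest element, and by Zorn's lemma it has a maximal such ideal $J$. Working in $Y$, put
\[s=\sup J,\qquad Z=Y\sm(J\cup s\up),\qquad Z_c=Z\cap c\up\quad(c\in J).\]
The sets $Z_c$ decrease as $c$ increases. They have three further properties.

(a) \emph{For finite $E\subseteq Z$, we have $Z_c\cap E\dn=\emptyset$ for all large $c\in J$.} This holds because no point of $Z$ is an upper bound of $J$.

(b) \emph{Every $Z_c$ is nonempty.} We may increase $c$ so that $J\cap c\up$ misses $A$. If $Z_c=\emptyset$, then the map that sends $J\cap c\up$ to $s$ and fixes all other points is order-preserving. It fixes $A$ and is strictly above $\id_Y$, which is impossible.

(c) \emph{Every $Z_c$ contains an infinite antichain.} Otherwise $Z_c$ is a finite union of directed sets $P_i$. If no $P_i\dn$ contained $J$, then some $c'\geq c$ in $J$ would lie outside all of them, and $Z_{c'}$ would be empty. So some ideal $P_i\dn$ properly contains $J$. By maximality of $J$ it has a greatest element. This element lies in $Z$ and is an upper bound of $J$, which is impossible.

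Call $z\in Z$ \emph{persistent} if $z\up$ meets every $Z_c$. Suppose first that every $Z_c$ contains a non-persistent point. Choose $c_0<c_1<\cdots$ in $J$ and non-persistent points $z_n\in Z_{c_n}$. By (a) and non-persistence, we can take $c_{n+1}$ so large that no point of $Z_{c_{n+1}}$ is comparable with any of $z_0,\ldots,z_n$. Then $z_0,c_0,z_1,c_1,\ldots$ is a ray in $c_0\up$ that contains an infinite antichain.

Otherwise some $Z_c$ consists of persistent points. By (c) it contains an infinite antichain $W$. Take a finite s-path in $c\up$ ending at $a\in W$, and a point $a'\in W$ not on it. By (a), choose $c'\geq c$ in $J$ so large that $\{c'\}\cup Z_{c'}$ misses both the s-path and $a'$. There are $w,w'\in Z_{c'}$ with $w\geq a$ and $w'\geq a'$. Prolong the s-path by $w,c',w',a'$, or by $w,a'$ if $w=w'$. Repeating this gives a ray in $c\up$ through infinitely many points of $W$.

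Both cases contradict the hypothesis.
\end{proof}

Here is the main theorem.

\begin{theorem}\label{main}
Let $X$ be a chain-complete Alexandroff space and let $A\subseteq X$ be finite. Then $(X,A)$ has a homotopy core in each of the following cases:
\begin{enumerate}
\item no ray of $X$ contains an infinite antichain;
\item $X$ is connected, $A\neq\emptyset$, and no dominated ray of $X$ contains an infinite antichain;
\item $X$ is connected and countable, $A\neq\emptyset$, and no bounded ray of $X$ contains an infinite antichain.
\end{enumerate}
In particular, every fp-space and every connected pointed locally finite space has a homotopy core.
\end{theorem}
\begin{proof}
A ray in $c\up$ or $c\dn$ is bounded and dominated, so Proposition \ref{chains} applies in all three cases. It gives a finite-chains strong deformation retract $Y'\supseteq A$ of $X$, which is connected if $X$ is. By Ramsey's theorem, every ray of $Y'$ contains an infinite antichain. So $Y'$ has no ray in case 1, no dominated ray in case 2, and no bounded ray in case 3.

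By Lemma \ref{graphs} and the end of Section \ref{sec:classes}, in each case $Y'$ has a normal order and $(Y',A)$ is confined. Theorem \ref{general} gives a homotopy core of $(Y',A)$, and this is also a homotopy core of $(X,A)$.
\end{proof}

The classification now follows by Stong's argument.

\begin{corollary}\label{classification}
Let $X$ and $X'$ be two spaces, or two pointed spaces, each covered by Theorem \ref{general} or Theorem \ref{main}. Let $K$ and $K'$ be homotopy cores of them. Then $X$ and $X'$ are (pointed) homotopy equivalent if and only if $K$ and $K'$ are (pointed) homeomorphic. In particular, the homotopy core is unique up to homeomorphism.
\end{corollary}
\begin{proof}
Each space is homotopy equivalent to its homotopy core, which proves sufficiency. Conversely, if $X\simeq X'$, then there are (pointed) maps $f:K\to K'$ and $g:K'\to K$ with $gf\simeq\id_K$ and $fg\simeq\id_{K'}$. By rigidity, $gf=\id_K$ and $fg=\id_{K'}$.
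\end{proof}

Case 1 of Theorem \ref{main} answers the first part of Question 3 of \cite{kukiela}, which asks whether every fp-space has a core as a strong deformation retract. Question 2 asks for a pointed Li--Milner theorem. This is contained in Proposition \ref{chains}: if $X$ has no infinite antichain, then $Y'$ is finite, and finitely many further removals of beat points outside $A$ lead to a finite core.

Homology can sometimes replace the base point.

\begin{proposition}
Let $X$ be connected and without dominated rays, for instance connected and locally finite. If $H_*(X\sm B(p,n))\to H_*(X)$ is not onto for some $p$ and $n$, then $(X,\emptyset)$ has a homotopy core.
\end{proposition}
\begin{proof}
Take a class outside the image. Compact subsets of $X$ are bounded, so this class is carried by some ball $B(p,m)$. Every $f\simeq\id_X$ fixes the class, so $f(B(p,m))$ meets $B(p,n)$. Hence $d(p,f(p))\leq m+n$, and orbits of finite sets are bounded. Now apply Lemma \ref{graphs} and Theorem \ref{general}.
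\end{proof}

The normal order cannot be omitted from Theorem \ref{general}. The following example also gives a negative answer to the second part of Question 3 of \cite{kukiela}: a core obtained by transfinite dismantling need not be a strong deformation retract.

\begin{example}
For $\alpha<\omega_1$ take a fence $V_\alpha=\{a_\alpha<b_\alpha>c_\alpha<k_\alpha\}$ and two four-point crowns $P_\alpha$ and $Q_\alpha$. Let $W$ be the union of all these, with the following relations added.
\begin{itemize}
\item For $\alpha<\beta$, the point $a_\beta$ is below all of $V_\alpha$, and all of $V_\beta$ is below $k_\alpha$.
\item For $\alpha\leq\beta$, we have $\min P_\beta<V_\alpha$, $\ V_\beta<\max Q_\alpha$ and $\min P_\beta<\max Q_\alpha$.
\end{itemize}
The resulting relation is transitive. Remove $a_0,b_0,c_0,a_1,b_1,c_1,\ldots$ in this well-order. Each point is a beat point when its turn comes, and its target is the next point of its fence. So $W$ is dismantled to the subspace $K$ consisting of the crowns and the points $k_\alpha$.

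Every non-maximal point of $K$ is a maximal lower bound of two maximal points of $K$, and dually. Hence no self-map of $K$ other than $\id_K$ is comparable with $\id_K$. Thus $K$ is a $\mathcal C$-core in the terminology of \cite{kukiela}.

The set $V_\alpha$ consists exactly of the points that are above $\min P_\alpha$ and below $\max Q_\alpha$. So it is invariant under all deformations of $(W,K)$, and this pair is confined.

Suppose that $H$ is a strong deformation retraction of $W$ onto $K$. Since $a_\alpha$ is minimal in $V_\alpha$, there is a first time $t_\alpha$ at which $H_t(a_\alpha)\neq a_\alpha$, and $H_{t_\alpha}(a_\alpha)=b_\alpha$. For $\alpha<\beta$, the relation $a_\beta<a_\alpha$ gives $b_\beta\leq H_{t_\beta}(a_\alpha)$. This forces $H_{t_\beta}(a_\alpha)=k_\alpha$, so $t_\alpha<t_\beta$. But $I$ contains no strictly increasing $\omega_1$-sequence. So $K$ is not a strong deformation retract.

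A strong deformation retract $Y\supsetneq K$ meets each $V_\alpha$ in a connected set containing $k_\alpha$. Therefore the first point of $Y\sm K$ in our well-order is a beat point of $Y$. So $(W,K)$ has no homotopy core.
\end{example}

We do not know the answer to the following.

\begin{question}
Can countability be omitted in case 3 of Theorem \ref{main}?
\end{question}

\section{Other results}\label{sec:other}

\subsubsection*{Balls in locally finite spaces}

For locally finite spaces, the pointed classification reduces to Stong's finite one.

\begin{theorem}
Connected locally finite spaces $(X,p)$ and $(X',p')$ are pointed homotopy equivalent if and only if, for every $n$, the finite spaces $(B(p,n),p)$ and $(B(p',n),p')$ are pointed homotopy equivalent.
\end{theorem}
\begin{proof}
Pointed maps and pointed homotopies preserve the balls about the base points. This proves necessity.

For sufficiency, dismantle $B(p,n)$ and $B(p',n)$ to pointed cores $K_n$ and $K_n'$. These are isomorphic as pointed posets by \cite{stong}. All retractions involved fix the base point, so the trajectories of a point $x\in X$ stay in the finite set $B(p,d(p,x))$, and similarly in $X'$. Fix a nonprincipal ultrafilter on $\mathbb N$. Lemma \ref{limit} and Theorem \ref{realisation} give strong deformation retracts $K\ni p$ of $X$ and $K'\ni p'$ of $X'$.

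For each $m$ and almost all $n$ we have $K\cap B(p,m)=K_n\cap B(p,m)$, and likewise in $X'$. Distances in a retract agree with those in the whole space. So for every $m$ the balls of radius $m$ in $(K,p)$ and $(K',p')$ are isomorphic as pointed posets. Such isomorphisms restrict to smaller balls, and K\"onig's lemma gives $(K,p)\cong(K',p')$.
\end{proof}

\subsubsection*{Locally finite spaces without base point}

We use poset versions of mapping telescopes, and distinguish them by an interleaving argument of the kind used in persistent homology.

Let $Q$ be a four-point crown, so that $H_1(Q)=\mathbb Z$ by \cite{mccord}, and fix $q\in Q$. Let $e_n=n^2+n$. For a sequence $\ell=(\ell_n)_{n\geq1}$ of integers with $0\leq\ell_n\leq n$, put
\[E_\ell=\bigcup_{n\geq1}[e_n-\ell_n,e_n),\qquad T_\ell=(Q\times E_\ell)\cup(\{q\}\times L),\]
where the intervals are intervals of integers. The \emph{level} of $x=(a,i)$ is $|x|=i$, and each level is ordered as a subset of $Q$. For $k\geq i$ let $x^k=(a,k)$ if $[i,k]\subseteq E_\ell$, and $x^k=(q,k)$ otherwise. Order $T_\ell$ by
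\[x\leq y\quad\Longleftrightarrow\quad |x|\sqsubseteq|y|\ \text{ and }\ x^k\leq y^k\text{ for }k=\max(|x|,|y|).\]
Then $T_\ell$ is a connected, locally finite space of height at most $2$. For $\ell=0$ it is the contractible space $L$.

A continuous map $g:L\to L$ with $g(i)\geq i$ for all $i$ lifts to the continuous map $x\mapsto x^{g(|x|)}$. Comparable maps have comparable lifts. Let $\rho_k$ be the lift of $i\mapsto\max(i,k)$. Then $\id=\rho_0\sim\rho_1\sim\cdots$. Hence the subspace $T_\ell^{\leq k}$ of points of level at most $k$ deformation retracts onto level $k$ by $x\mapsto x^k$. Consequently, for $i\leq j$,
\begin{equation}\label{bars}
H_1(T_\ell^{\leq i})\to H_1(T_\ell^{\leq j})\ \text{ is nonzero}\quad\Longleftrightarrow\quad[i,j]\subseteq E_\ell.
\end{equation}

\begin{theorem}\label{telescopes}
The spaces $T_\ell$ and $T_m$ are homotopy equivalent if and only if $\sup_n|\ell_n-m_n|<\infty$.
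\end{theorem}
\begin{proof}
For sufficiency we may assume $m\leq\ell$, by comparing both sequences with their minimum. Then $T_m$ is a subspace of $T_\ell$, invariant under all lifts. Put $g_k(i)=\min(i+2,\max(i,k))$. These maps are continuous and $g_0=\id$. The maps $g_k$ and $g_{k+1}$ are comparable, since they differ only at $k-1$ and $k$, where their values are $k$ and $k+1$. Moreover, $g_k(i)=i+2$ for $k\geq i+2$.

Concatenate the homotopies between consecutive lifts, on time intervals that converge to $1$. Each point moves finitely many times, so we get a homotopy from the identity to $\sigma(x)=x^{|x|+2}$, and it preserves $T_m$. If $2k\geq\sup_n(\ell_n-m_n)$, then $\sigma^k(T_\ell)\subseteq T_m$. So $\sigma^k$ is a homotopy inverse of the inclusion $T_m\to T_\ell$.

For necessity, let $f:T_\ell\to T_m$ and $g:T_m\to T_\ell$ be mutually inverse homotopy equivalences. Put $o=(q,0)$. Since $d(o,x)\leq|x|+2$, every continuous map $h$ between telescopes satisfies $|h(x)|\leq|h(o)|+|x|+2$. The track of $o$ under a homotopy is compact, so its levels are bounded. Hence there is $R$ such that $f$, $g$ and all stages of a homotopy $gf\simeq\id$ raise levels by at most $R$. The composite
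\[T_\ell^{\leq i}\xrightarrow{\ f\ }T_m^{\leq i+R}\xrightarrow{\ g\ }T_\ell^{\leq i+2R}\]
is then homotopic to the inclusion.

Suppose $\ell_n>2R$ and take $i=e_n-\ell_n$. By \eqref{bars} the composite is nonzero on $H_1$, so $i+R\in E_m$. Since $n^2\leq i+R<e_n$, this means $m_n\geq\ell_n-R$. Thus $\ell_n\leq m_n+2R$ for every $n$. The opposite bound follows by symmetry.
\end{proof}

It follows that no Borel construction of cores can classify locally finite spaces without base point. We regard countably infinite posets as relations on $\mathbb N$.

\begin{corollary}
There is no Borel map that assigns countable structures to the infinite, connected, locally finite spaces of height at most $2$ in such a way that two spaces are homotopy equivalent exactly when their structures are isomorphic.
\end{corollary}
\begin{proof}
Let $\mathbb E_1$ be the relation of eventual equality of sequences $(x_k)_{k\geq1}$ of elements of $\{0,1\}^{\mathbb N}$. Fix an injection $(k,j)\mapsto n(k,j)\geq k$. Put $\ell_{n(k,j)}=k\,x_k(j)$, and $\ell_n=0$ for all other $n$. By Theorem \ref{telescopes}, the map $(x_k)\mapsto T_\ell$ is a Borel reduction of $\mathbb E_1$ to homotopy equivalence.

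Kechris and Louveau \cite{kl} proved that $\mathbb E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. Isomorphism of countable structures is such a relation.
\end{proof}

\subsubsection*{Counterexamples}

The telescopes also settle Questions 4, 5 and 1 of \cite{kukiela}, in that order, and show that the hypothesis on rays in Theorem \ref{main} is needed.

\begin{proposition}
Let $T'=T_m$ with $m_n=\min(n,3)$, and let $T=T_\ell$ with $\ell_n=n$.
\begin{enumerate}
\item The space $T'$ is contractible, but none of its points is a strong deformation retract.
\item The space $T$ is dismantled to the empty set by $\omega$ retractions, each comparable with the identity, but it is not contractible.
\item In the space $C(T,T)$ with the compact-open topology, the connected component of $\id_T$ is larger than its path component.
\item Let $S$ be $T$ with two incomparable points $u,v$ added above all of $T$. Then $S$ is countable, connected and of finite height, but $(S,\{u\})$ has no homotopy core.
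\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{telescopes}, $T'$ is contractible and $T$ is not.

1. A strong deformation retraction onto $p$ would contract every ball $B(p,k)$ within itself. Take $n\geq3$ with $i=e_n-3>|p|+1$. Level $i-1$ is a single point $w$, and every s-path from $p$ to a higher level passes through $w$. So the ball $B(p,d(p,w)+3)$ contains level $i$ and contains no point of level $e_n$ or more. By \eqref{bars} its first homology group is nonzero.

2. Use the restriction of $\rho_{k+1}$ to the points of level at least $k$, for $k=0,1,\ldots$

3. Let $f_n$ fix $T^{\leq e_n}$ and send all other points to $(q,e_n)$. This map is continuous because level $e_n$ is a single point. It is null-homotopic because $T^{\leq e_n}$ is contractible. Compact subsets of $T$ are finite, so $f_n\to\id_T$. Thus $\id_T$ lies in the closure of the path component of the constant maps. It does not lie in that path component, since a path in $C(T,T)$ gives a homotopy.

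4. Suppose that $K$ is a homotopy core, with retraction $r$. Extend $\rho_k$ to $S$ by fixing $u$ and $v$. By rigidity, $r\rho_k|_K=\id_K$ for all $k$. Any two points of $T$ are identified by $\rho_{e_n}$ for large $n$, so $|K|\leq3$. A connected space with two or three points has at least two beat points, so $K=\{u\}$.

Let $H$ be a strong deformation retraction of $S$ onto $u$, and let $t_0$ be the first time at which $H_t(v)=u$. For $t<t_0$ we have $H_t(v)\leq v$, so $H_t(T)\subseteq u\dn\cap v\dn=T$. For $t$ slightly less than $t_0$ we also have $H_t(v)\leq u$, so $H_t(v)\in T$. Then $H_t|_T$ lies below a constant self-map of $T$. This makes $T$ contractible, a contradiction.
\end{proof}

\end{document}
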